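\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathsf{E}}

\title{Collisions in Positive Characteristic via Inflection Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $p$, let $L$ be a finite set of non-vertical lines in $F^2$, and let $A\subset F$ be finite. We give a short proof of the image set theorem of Aksoy Yazici, Murphy, Rudnev and Shkredov, in the form
\[
|\{(\ell,\ell',a,a')\in L^2\times A^2:\ \ell(a)=\ell'(a')\}|\le 30N^{3/2}+kN+6N^2/p.
\]
Here $N=|L||A|$, and $k$ is the larger of $|A|$ and the maximum number of concurrent or parallel lines in $L$. On the way we reprove Rudnev's point-plane incidence theorem, on which the original proof rests.

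The argument counts inflection points of a plane curve over $F(T)$. The only geometric result it quotes is B\'ezout's bound on the number of distinct common points of two plane curves.
\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove, by elementary means, the incidence estimate behind many sum-product inequalities over a field $F$ of positive characteristic $p$.

Erd\H os and Szemer\'edi \cite{ES} showed that a finite set of integers cannot have both few sums and few products. Elekes \cite{E} found that over the reals this follows from the Szemer\'edi-Trotter theorem. The first results for small subsets of prime fields are due to Bourgain, Katz and Tao \cite{BKT}.

A geometric approach in positive characteristic came with Rudnev's bound \cite{R} on incidences between points and planes, which Roche-Newton, Rudnev and Shkredov \cite{RNRS} applied to sums and products. Aksoy Yazici, Murphy, Rudnev and Shkredov \cite{AMRS} then isolated a planar statement underlying such applications, their \emph{image set theorem}. It bounds the number of \emph{collisions} $\ell(a)=\ell'(a')$ for a set of lines and a set of abscissae.

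The proof in \cite{AMRS} is a short reduction to Rudnev's theorem, which holds all the difficulty. Rudnev used the Klein quadric to pass to the line intersection bound of Guth and Katz \cite{GK}, and de Zeeuw \cite{dZ} replaced the quadric by a direct map. Both proofs need the theory of ruled surfaces, for which see Koll\'ar \cite{K}. Recently Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} proved a Szemer\'edi-Trotter theorem in positive characteristic; see also Yu \cite{Yu}. This opens a second route to the image set theorem, which we discuss in Section \ref{sec:remarks}.

\medskip
Our proof is direct, and uses neither of these incidence theorems. We regard a plane in space as a single point of $F(T)^2$. Interpolation gives a curve of low degree on which every rich plane is an inflection point or a singular point. Many such points force a line component, and the planes on that component form a pencil. But a large pencil always has a poor member. The whole argument consists of Lemma \ref{lem:flex} and Section \ref{sec:main}.

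\subsection{Notation}
The field $F$ is arbitrary, and $F_*=F\setminus\{0\}$. In characteristic zero we put $p=\infty$ and $1/p=0$. Given sets of points, lines, planes and numbers are finite and non-empty. The symbols $\ll$, $\gg$ and $O$ hide absolute constants, and subscripts $X,Y$ on a polynomial denote formal partial derivatives.

Following \cite{AMRS}, for $P\subset F^2$ we write $L=L_P$ for the set of lines $\ell(x)=sx+b$ with $(s,b)\in P$. For $A\subset F$ the image set and the number of collisions are
\[
L(A)=\{\ell(a):\ \ell\in L,\ a\in A\},\qquad
\E(L,A)=|\{(\ell,\ell',a,a')\in L^2\times A^2:\ \ell(a)=\ell'(a')\}|.
\]
The number of incidences between a point set $Q$ and a set of planes $\Pi$ in the projective space $FP^3$ is $I(Q,\Pi)$. Sum and product sets are denoted by $A+A$, $AA$, and so on.

\section{Statement of Results}

\subsection{The image set theorem}

\begin{theorem}\label{thm:main}
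Let $P\subset F^2$, $A\subset F$, $L=L_P$ and $N=|L||A|$. Let $k$ be the larger of $|A|$ and the maximum number of collinear points of $P$. Then
\begin{equation}\label{eq:energy}
\E(L,A)\le 30N^{3/2}+kN+6N^2/p,
\end{equation}
and
\begin{equation}\label{eq:size}
|L(A)|\gg\min\{\sqrt N,\ N/k,\ p\}.
\end{equation}
In particular, if $N=O(p^2)$, then
\[
\E(L,A)\ll |L|^{3/2}|A|^{3/2}+k|L||A|,\qquad |L(A)|\gg\min\{\sqrt{|L||A|},\ |L||A|k^{-1}\}.
\]
\end{theorem}

The theorem in \cite[Section 4]{AMRS} is the last assertion, for odd $p$ and for $P$ projectively equivalent to a $|B|\times|C|$ grid, with $k\le\max\{|A|,|B|,|C|\}$. Such a grid has at most $\max\{|B|,|C|\}$ collinear points, so Theorem \ref{thm:main} contains that theorem in full.

\subsection{Point-plane estimates}
The main step is the following bound on rich planes.

\begin{proposition}\label{prop:rich}
Let $Q$ be a set of $m$ points in $FP^3$, at most $k$ of them on any line, and let $e$ be an integer with $1\le e<p$. Then fewer than $3e^2$ planes contain more than
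\begin{equation}\label{eq:threshold}
k+3e+\frac{6m}{e+1}
\end{equation}
points of $Q$.
\end{proposition}

\begin{theorem}\label{thm:pp}
For $Q$ as above and any set $\Pi$ of $n$ planes,
\[
I(Q,\Pi)\le kn+9n\sqrt m+21m\sqrt n+6mn/p.
\]
\end{theorem}

For $m\le n$ and $m=O(p^2)$ the right-hand side is $O(n\sqrt m+kn)$. This is Rudnev's theorem \cite{R}, in the form quoted in \cite{AMRS}.

\subsection{Sum-product results}
For completeness we recall how the two leading inequalities of \cite{AMRS} follow. The bound for $A+AA$ goes back to \cite{RNRS}.

\begin{corollary}\label{cor:sp}
Let $A\subset F_*$.
\begin{enumerate}
\item[(a)] One has $|A+AA|,\ |A(A+A)|\gg\min\{|A|^{3/2},p\}$.
\item[(b)] If $|A|<p^{3/5}$, then $|A+A|^3|AA|^2\gg|A|^6$.
\end{enumerate}
\end{corollary}

\subsection{Additional Remarks}\label{sec:remarks}

\subsubsection{Comparison with other proofs}
The proof through \cite{dZ} places a family of lines on a surface and treats its doubly ruled, singly ruled and non-ruled components separately. The last two cases use results from \cite{K} on special lines of ruled surfaces and, through the flecnode polynomial, on lines in non-ruled surfaces. Here all of this is replaced by Lemma \ref{lem:flex}, a statement about plane curves.

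The second route starts from Lewko's bound $3(mn)^{2/3}+m+n+2mn/p$ for incidences between $m$ points and $n$ lines. We only sketch it, as nothing below depends on it. Let $V_\tau$ be the set of values with at least $\tau$ representations as $\ell(a)$. Applying the bound to $A\times V_\tau$ and $L$ gives $|V_\tau|\ll N^2/\tau^3+|L|/\tau$ once $\tau$ exceeds a large multiple of $|A|+N/p$. A dyadic summation then yields \eqref{eq:energy} up to constants.

Lewko's proof turns the lines through a point into a high order of contact along an auxiliary line. It sums these orders by a B\'ezout inequality with multiplicities, and counts separately the points where the contact is infinite. Our proof needs none of these steps, nor the passage through the sets $V_\tau$. It detects incidences as distinct roots of polynomials in one variable, and uses B\'ezout's theorem only to count distinct points. It also gives Theorem \ref{thm:pp}, which we do not know how to deduce from the planar bound. It does not give the planar bound itself, which is stronger in many applications.

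\subsubsection{Sources of the method}
The lines attached to points and planes in Section \ref{sec:rich} are, in coordinates, those of de Zeeuw \cite{dZ}. Interpolating in three variables with two separate degree bounds, and viewing the squarefree interpolant as a curve over a rational function field, is a device of Lewko \cite{Le}. Unequal degrees are also used in \cite{MX}, and earlier in the low-degree testing of Arora and Sudan \cite{AS}. Second-order flatness conditions were applied to incidences by Guth and Katz \cite{GK0} and by Elekes, Kaplan and Sharir \cite{EKS}, and in positive characteristic by Ellenberg and Hablicsek \cite{EH}. Lemma \ref{lem:flex} is a form of the classical count of inflection points. The reduction in Section \ref{sec:collisions} and the deductions in Section \ref{sec:sp} are those of \cite{AMRS}.

What we add is the observation that rich planes are inflection points of one curve over $F(T)$, whose degree can be chosen freely.

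\subsubsection{The role of the characteristic}
The condition $e<p$ is needed only in Lemma \ref{lem:flex}. The resulting term $N^2/p$ in \eqref{eq:energy} cannot be dropped: for $A=F_p$ and $P=F_p^2$ one has $N=p^3$, $k=p$ and $\E(L,A)=p^5$.

\section{Lemmata}

In this section $K$ is any field of characteristic $p$. Besides unique factorisation of polynomials and Gauss's lemma, we quote only the following; see \cite[Section 5.3]{Fu} or \cite[Chapter 6]{Gu}.

\begin{theorem}[B\'ezout]
Two nonzero polynomials $g,h\in K[X,Y]$ without a common nonconstant factor have at most $\deg g\cdot\deg h$ common zeros in $K^2$.
\end{theorem}

For $f\in K[X,Y]$ put
\[
H=H(f)=f_{XX}f_Y^2-2f_{XY}f_Xf_Y+f_{YY}f_X^2 .
\]
Let $\rho(X)=f(X,cX+b)$ be the restriction of $f$ to a non-vertical line. On this line $\rho'=f_X+cf_Y$ and $\rho''=f_{XX}+2cf_{XY}+c^2f_{YY}$, so that
\begin{equation}\label{eq:H}
H=f_Y^2\,\rho''+\bigl(f_{YY}(f_X-cf_Y)-2f_{XY}f_Y\bigr)\,\rho'
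\end{equation}
there, as an identity in $K[X]$. In particular, if $f$ vanishes identically on the line, then so does $H$.

\begin{lemma}\label{lem:flex}
Let $1\le e<p$, and let $f\in K[X,Y]$ be nonzero and squarefree, of degree at most $e$. Any set $W\subset K^2$ of $3e^2$ common zeros of $f$ and $H(f)$ contains $3e$ collinear points.
\end{lemma}

\begin{proof}
The degrees of the irreducible factors of $f$ add up to at most $e$. So one of them, $g$, vanishes at $3e\deg g$ or more points of $W$. It suffices to show that $g$ is linear. This is clear if $g\in K[X]$, since $g$ is irreducible and has a root.

Otherwise $g_Y\ne0$, because $\deg g<p$. Write $f=gh$. Then $g$ divides neither $g_Y$ nor $h$, so it does not divide $f_Y=g_Yh+gh_Y$. Both $H$ and $f_Y$ have degree less than $3e$. Hence B\'ezout's theorem shows that $g$ divides $H$, and that there is a point $w\in W$ with $g(w)=0$ and $f_Y(w)\ne0$. It follows that $h(w)\ne0$.

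Restrict all polynomials to the tangent line at $w$, which has slope $-f_X(w)/f_Y(w)$. Suppose that the restriction $\rho$ of $f$ is nonzero, and let $j$ be its order of vanishing at $w$. Then $2\le j\le e<p$, so $j(j-1)\neq0$ in $K$. By \eqref{eq:H}, the restriction of $H$ has order exactly $j-2$ at $w$. But it is divisible by the restriction of $g$, which has order $j$ since $h(w)\ne0$. This contradiction shows that $\rho=0$. As $h(w)\neq 0$, the factor $g$ vanishes identically on the tangent line. Being irreducible, it is linear.
\end{proof}

\section{Rich planes and the image set theorem}\label{sec:main}

\subsection{Proof of Proposition \ref{prop:rich}}\label{sec:rich}
Suppose that $\Pi$ is a set of $3e^2$ planes, each containing more points of $Q$ than the quantity \eqref{eq:threshold}.

\subsubsection{Coordinates}
Enlarging $F$ changes neither incidences nor collinearity, so let $F$ be infinite. After a generic projective transformation,
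\begin{itemize}
\item the points of $Q$ are affine points $(t,u,v)$, with distinct values of $t$;
\item the planes of $\Pi$ have equations $v=\alpha t+\beta u+\gamma$, with distinct values of $\beta$.
\end{itemize}
Indeed, these are finitely many conditions, each involving one or two points, or one or two planes. Each can be met separately, since $GL_4(F)$ is transitive on pairs of independent vectors, and on pairs of independent covectors. So each asks that a nonzero polynomial in the matrix entries should not vanish, and over an infinite field they can all be met together.

\subsubsection{Interpolation}
Put $d=\lfloor 2m/(e+2)\rfloor$. Consider the polynomials $f\in F[T,X,Y]$ of degree at most $d$ in $T$ and total degree at most $e$ in $X,Y$. They form a space of dimension
\[
(d+1)(e+1)(e+2)/2>m(e+1).
\]
The identities
\begin{equation}\label{eq:interp}
f(t,X,v-uX)=0\ \text{ in }F[X],\qquad (t,u,v)\in Q,
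\end{equation}
impose $e+1$ linear conditions for each point, so some nonzero $f$ satisfies them all. Replace $f$ by the product of its distinct irreducible factors. This preserves the degree bounds and, as $F[X]$ is a domain, also \eqref{eq:interp}. By Gauss's lemma $f$ is now squarefree in $K[X,Y]$, where $K=F(T)$.

Let $H=H(f)\in F[T,X,Y]$. By \eqref{eq:H}, applied to $f(t,X,Y)$, the identities \eqref{eq:interp} hold for $H$ too.

\subsubsection{Rich planes are inflection points}
To a plane $\pi\in\Pi$ attach the point
\[
w_\pi=(\beta,\ \alpha T+\gamma)\in K^2 .
\]
The values $f(w_\pi)$ and $H(w_\pi)$ are polynomials in $T$ of degree at most $3(d+e)$. If $(t,u,v)\in Q$ lies on $\pi$, then $\alpha t+\gamma=v-u\beta$. Putting $X=\beta$ in \eqref{eq:interp}, we see that both polynomials vanish at $T=t$. The values of $t$ are distinct, and $\pi$ contains more than $3e+6m/(e+1)\ge3(d+e)$ points of $Q$. Therefore
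\[
f(w_\pi)=H(w_\pi)=0\qquad\text{for all }\pi\in\Pi .
\]
The $3e^2$ points $w_\pi$ are distinct, so by Lemma \ref{lem:flex} some $3e$ of them are collinear in $K^2$.

\subsubsection{The pencil}
Fix two of these collinear points, $w_{\pi_1}$ and $w_{\pi_2}$. Each of the others has the form $w_\pi=\lambda w_{\pi_1}+(1-\lambda)w_{\pi_2}$ with $\lambda\in K$. The first coordinate gives $\lambda=(\beta-\beta_2)/(\beta_1-\beta_2)$, which lies in $F$. Comparing coefficients of $T$ in the second coordinate, we get
\[
(\alpha,\beta,\gamma)=\lambda(\alpha_1,\beta_1,\gamma_1)+(1-\lambda)(\alpha_2,\beta_2,\gamma_2).
\]
So all $3e$ planes contain the line $\pi_1\cap\pi_2$. This line carries at most $k$ points of $Q$, and away from it the planes are disjoint. One of them thus contains at most $k+m/(3e)$ points of $Q$. This is less than \eqref{eq:threshold}, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:pp}}
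Let $r_1\ge\dots\ge r_n$ be the numbers of points of $Q$ on the planes of $\Pi$. Given $j$, put
\[
e=\min\bigl\{\lfloor\sqrt{j/3}\rfloor,\ \lfloor\sqrt m\rfloor,\ p-1\bigr\}.
\]
Since $3e^2\le j$, Proposition \ref{prop:rich} shows that $r_j$ is at most \eqref{eq:threshold}; for $e=0$ this is trivial. As $e\le\sqrt m$ and $e+1\ge\min\{\sqrt{j/3},\sqrt m,p\}$, we obtain
\[
r_j\le k+9\sqrt m+\frac{6\sqrt3\,m}{\sqrt j}+\frac{6m}{p}.
\]
Now sum over $j$, using $\sum_{j\le n}j^{-1/2}\le2\sqrt n$ and $12\sqrt3<21$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:collisions}
Let $Q=P\times A\subset F^3$, and let $\Pi$ consist of the planes
\[
ax+y=s'z+b',\qquad (s',b')\in P,\ a\in A.
\]
Both sets have $N$ elements. The point $(s,b,a')$ lies on this plane exactly when $sa+b=s'a'+b'$, so $I(Q,\Pi)=\E(L,A)$.

A line on which $z$ is constant meets $Q$ in a copy of a collinear subset of $P$. Any other line meets $Q$ in at most $|A|$ points. So $Q$ has at most $k$ collinear points, and Theorem \ref{thm:pp} with $m=n=N$ gives \eqref{eq:energy}.

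By the Cauchy-Schwarz inequality $N^2\le|L(A)|\,\E(L,A)$, which gives \eqref{eq:size}. If $N=O(p^2)$, then $N^2/p\ll N^{3/2}$ and $p\gg\sqrt N$, and the last assertion follows. \qed

\section{Proofs of the Sum-Product Results}\label{sec:sp}

We use three families of lines: $x\mapsto bx+c$, $x\mapsto b(x+c)$ and $x\mapsto b(x-c)$, with $b,c\in A$. In each case $P$ has $|A|^2$ points, lying on $|A|$ vertical lines with $|A|$ points on each. So at most $|A|$ points of $P$ are collinear.

\subsection{Proof of Corollary \ref{cor:sp}(a)}
The images of $A$ under the first two families are $A+AA$ and $A(A+A)$. Apply \eqref{eq:size} with $N=|A|^3$ and $k=|A|$. \qed

\subsection{Proof of Corollary \ref{cor:sp}(b)}
Put $S=A+A$. We may assume that $|S|\le|A|^{4/3}$, since otherwise the claim follows from $|AA|\ge|A|$. Take the third family $L$, with abscissae in $S$. Then $N=|A|^2|S|<p^2$ and $k=|S|\le\sqrt N$, so $\E(L,S)\ll|A|^3|S|^{3/2}$.

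By the Cauchy-Schwarz inequality, $ab=a'b'$ has at least $|A|^4/|AA|$ solutions in $A$. Each solution and each pair $c,c'\in A$ give a different collision $b(x-c)=b'(x'-c')$, at $x=a+c$ and $x'=a'+c'$. Hence $|A|^6/|AA|\ll|A|^3|S|^{3/2}$, which is the claim. \qed

\end{document}
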